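# Nuclear Local Subalgebras Always Exist, and Smooth Ones Force Amenability

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that every separable Banach algebra has a dense local subalgebra which is a nuclear $m$-convex Fréchet algebra. In a C\*-algebra, it can be chosen closed under the functional calculus of every Gevrey class. In contrast, if such a \*-subalgebra is closed under the $C^\infty$ functional calculus, then the C\*-algebra is nuclear and all of its unital quotients have tracial states. This gives a new characterization of injective von Neumann algebras. We also determine which commutative and which classifiable C\*-algebras have a subalgebra with these properties of $C^\infty(M)$.

## Introduction

A dense subalgebra $A$ of a Banach algebra $B$ is *local* when it is closed under the holomorphic functional calculus of $B$. Schweitzer proved that a local Fréchet subalgebra stays local after tensoring with matrices [19], which allows $A$ to replace $B$ in $K$-theory. The model is $C^\infty(M)\subseteq C(M)$ for a compact manifold $M$, and it has three further properties. It is $m$-convex. It is nuclear in the sense of Grothendieck, so the tensor powers on which cyclic cocycles live are unambiguous. And it is closed under the $C^\infty$ functional calculus. Which C\*-algebras have a subalgebra like this?

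The known constructions, such as the smooth crossed products of [20], rest on growth conditions. Without one, some property is lost. Jolissaint's algebra of a free group is local [12] but not nuclear. The functions on that group which decay faster than every exponential form an algebra which is nuclear but not local (compare [19, Example 3.4]). A nuclear $m$-convex subalgebra of the Cuntz algebra $O_2$ is built in [21]. Even $\ell^1(G)$ is local in $C^*_r(G)$ only if $G$ is amenable [18], and in fact only if $G$ is FC-hypercentral [15]. These results concern particular subalgebras. They leave open what can be achieved by a better choice.

In §1, we show that locality imposes no restriction at all. *Every separable Banach algebra has a dense, local, nuclear, $m$-convex Fréchet subalgebra.* In a C\*-algebra, we can arrange that all Gevrey functions operate on it, including bump functions.

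In §2, we show that the last step, from Gevrey functions to $C^\infty$ functions, is obstructed. *If a C\*-algebra $B$ has a dense nuclear $m$-convex Fréchet \*-subalgebra closed under the $C^\infty$ functional calculus, then $B$ is a nuclear (that is, amenable) C\*-algebra.* Thus the Grothendieck nuclearity of the subalgebra forces the C\*-nuclearity of its completion. We assume no filtration, derivation or norm inequality. We also show that every unital quotient of $B$ has a tracial state. If $B$ is simple, the matrices in Schweitzer's theorem can be replaced by an arbitrary C\*-algebra.

We end with examples and converses. A von Neumann algebra with separable predual has a weakly dense subalgebra of this kind iff it is injective. The algebra $C(X)$ has a dense one iff $X$ is metrizable and finite dimensional. A unital classifiable simple C\*-algebra has one iff it is stably finite.

## §1 Existence of Nuclear Local Subalgebras

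In this section we build a subalgebra by weighting elements of $B$ according to the length of their shortest description.

**Definition 1.1.** Algebras are complex and unital, subalgebras contain the unit, and $\|\cdot\|$ is the norm of the Banach algebra $B$, with $\|1\|=1$. (For nonunital algebras, apply the results to the unitization.) A *Fréchet subalgebra* $A$ of $B$ is a subalgebra which is a Fréchet algebra with continuous inclusion. It is *$m$-convex* if submultiplicative seminorms define its topology. It is *spectral invariant* if it contains the inverse of each of its elements that is invertible in $B$. For Fréchet subalgebras, this is equivalent to being local [19, Lemma 1.2].

We use nuclearity only through Mityagin's criterion [16, §9.4]. A Fréchet space $E$ is nuclear iff the following holds for some $s>0$, or equivalently for every $s>0$. For each continuous seminorm $p$, there are a continuous seminorm $q$ and subspaces $V_m\subseteq E$ such that
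$$\dim V_m\le m,\qquad \inf_{v\in V_m}p(x-v)\le m^{-s}q(x)\qquad(x\in E,\ m\ge1).\tag{N}$$

**Theorem 1.2.** *Let $B$ be a separable Banach algebra. Every countable subset of $B$ lies in a dense, nuclear, $m$-convex Fréchet subalgebra $A$ with the following property. For each $x\in A$, each continuous seminorm $p$ and each $\epsilon>0$, there is a constant $C$ such that*
$$p(x^n)\le C\exp(n^\epsilon)\,\|x\|^n\qquad(n\ge1).\tag{1.3}$$
*In particular, $A$ is local in $B$. If $B$ is a C\*-algebra, $A$ can be taken to be a \*-subalgebra.*

**Proof:** Let $g_1,g_2,\dots$ be a dense sequence in the unit ball of $B$, containing a positive multiple of each element of the given countable set.

**Step 1.** We define *formulas*, and their *values* in the unit ball of $B$, by the following recursion.

(a) For $j\ge1$, the string $(g\,j)$ is a formula with value $g_j$.

(b) Let $E_1,\dots,E_r$ be formulas with values $e_1,\dots,e_r$. If $\lambda_1,\dots,\lambda_r\in\mathbf Q(i)$ and $\|\sum\lambda_je_j\|\le1$, then $(\lambda_1E_1+\dots+\lambda_rE_r)$ is a formula with value $\sum\lambda_je_j$.

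(c) Let $U,E_1,\dots,E_r$ be formulas with values $u,e_1,\dots,e_r$, where $r\ge0$, and let $n_0,\dots,n_r\ge0$ be integers. Then $[U;n_0;E_1;n_1;\dots;E_r;n_r]$ is a formula with value $u^{n_0}e_1u^{n_1}\cdots e_ru^{n_r}$.

(d) In the C\*-case, if $E$ is a formula with value $e$, then $(E*)$ is a formula with value $e^*$.

Integers are written in binary, and an element of $\mathbf Q(i)$ is written as a bracketed triple of integers. So formulas are strings in a finite alphabet, and each can be parsed in only one way. The important feature of (c) is that $U$ is written once, however often $u$ occurs in the value.

Let $S$ be the set of all values, and let $\ell(s)$ be the length of a shortest formula for $s\in S$. Taking all $n_j=0$ in (c) shows that $S$ is a semigroup containing $1$, and that $\ell(st)\le\ell(s)+\ell(t)+c$ for a constant $c>0$. Let $\beta$ be one more than the size of the alphabet, and put $\omega(s)=\beta^{\ell(s)+c}$. Then
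$$\omega(st)\le\omega(s)\omega(t),\qquad \#\{s\in S:\omega(s)\le T\}\le T\quad(T\ge1).\tag{1.4}$$
By counting the symbols in (c), we find a constant $\kappa$ such that
$$\omega(u^{n_0}e_1u^{n_1}\cdots e_ru^{n_r})\le n^{\kappa(r+1)}\,\omega(u)\,\omega(e_1)\cdots\omega(e_r)\tag{1.5}$$
whenever $u,e_j\in S$, $n\ge2$ and all $n_j\le n$.

**Step 2.** For $k\ge1$ and $x\in B$, put
$$\|x\|_k=\inf\Big\{\sum_{s\in S}|c_s|\,\omega(s)^k\ :\ x=\sum_{s\in S}c_ss\Big\}\ \ge\ \|x\|.$$
The elements with $\|x\|_k<\infty$ form a Banach algebra, a quotient of the weighted semigroup algebra $\ell^1(S,\omega^k)$. Let $A$ be the intersection of these algebras. It is an $m$-convex Fréchet subalgebra containing $S$, so it is dense and contains the given set. In the C\*-case, (d) shows that $\omega(s^*)/\omega(s)$ is bounded, so $A^*=A$.

Let $x\in A$ and $j,k\ge1$. Choose an expansion of $x$ with $\sum|c_s|\omega(s)^{k+j}\le2\|x\|_{k+j}$, and let $x_T$ be the sum of the terms with $\omega(s)\le T$. Then
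$$\|x-x_T\|_k\le2T^{-j}\|x\|_{k+j}.\tag{1.6}$$
By (1.4) and (N), $A$ is nuclear.

**Step 3.** We prove (1.3). Fix $x\in A$ with $\|x\|\le1$, and fix $k$ and $\epsilon$. For large $n$, put
$$\delta=n^{-\kappa k-1},\qquad T=n^{\epsilon/2}.$$
Fix $j$ with $j\epsilon/2>\kappa k+1$, and an expansion of $x$ as in Step 2. By (1.6), $\|x-x_T\|_k\le\delta$ for large $n$.

For each $s$ with $\omega(s)\le T$, choose $\lambda_s\in\mathbf Q(i)$ within $\delta T^{-k-1}$ of $(1-2\delta)c_s$. Since the $c_s$ are bounded, $\lambda_s$ can be chosen with $O(\log n)$ symbols. Put $u=\sum\lambda_ss$ and $y=x-u$. By (1.4), we have $\|u-(1-2\delta)x_T\|_k\le\delta$. Therefore
$$\|u\|\le(1-2\delta)(1+\delta)+\delta\le1,\qquad\|y\|_k\le2\delta(\|x\|_k+1).$$
So $u\in S$ by (b). Its formula has at most $T$ terms, each of length $O(\log n)$. Hence $\ell(u)=O(T\log n)$.

In the expansion of $x^n=(u+y)^n$, there are $\binom nr$ terms $u^{n_0}yu^{n_1}\cdots yu^{n_r}$ containing $y$ exactly $r$ times. Expand each $y$ in elements of $S$ and apply (1.5). This bounds the $k$-th norm of such a term by $n^{\kappa k(r+1)}\omega(u)^k\|y\|_k^r$. Thus
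$$\|x^n\|_k\le n^{\kappa k}\omega(u)^k\big(1+n^{\kappa k}\|y\|_k\big)^n\le n^{\kappa k}\omega(u)^ke^{2\|x\|_k+2}=\exp\big(O(n^{\epsilon/2}\log n)\big).$$
This gives (1.3).

**Step 4.** If $x\in A$ and $\|x\|<1$, then $\sum x^n$ converges in $A$ by (1.3). So $1-x$ is invertible in $A$. Now let $a\in A$ be invertible in $B$. For $b\in A$ close to $a^{-1}$, both $ab$ and $ba$ are invertible in $A$, and hence so is $a$. **Q.E.D.**

Recall that a smooth function $f$ on $\mathbf R$ is *Gevrey of order* $\sigma>1$ if on each compact set $|f^{(n)}|\le C^{n+1}(n!)^\sigma$ for some $C$ and all $n$.

**Corollary 1.7.** *Every separable C\*-algebra has a dense, local, nuclear, $m$-convex Fréchet \*-subalgebra $A$ such that $f(h)\in A$ for every $h=h^*\in A$ and every Gevrey function $f$ of any order.*

**Proof:** Take $A$ from Theorem 1.2. The map $t\mapsto e^{ith}\in A$ is continuous. Applying (1.3) to $e^{\pm ih}$ gives $p(e^{ith})=O(\exp|t|^\epsilon)$ for every $\epsilon>0$. After multiplying by a Gevrey cutoff function, we may assume that $f$ has compact support. Then $|\hat f(t)|\le C\exp(-c|t|^{1/\sigma})$ for some $c>0$. With a suitable normalization of $\hat f$, we have
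$$f(h)=\int_{\mathbf R}\hat f(t)e^{ith}\,dt,\tag{1.8}$$
and the integral converges in $A$. **Q.E.D.**

**Remark 1.9.** Measuring an object by its shortest description is Kolmogorov's idea [14]. It reconciles two demands here. Nuclearity requires that few elements have small weight. Locality requires that high powers of an element have small weight.

## §2 Smooth Subalgebras and Nuclearity of $B$

We now show that Corollary 1.7 fails for $C^\infty$ functions in every C\*-algebra which is not nuclear.

**Definition 2.1.** A *smooth subalgebra* of a C\*-algebra $B$ is a dense, nuclear, $m$-convex Fréchet \*-subalgebra $A$ such that $f(h)\in A$ for all $h=h^*\in A$ and $f\in C^\infty(\mathbf R)$. (Unlike [3], we include nuclearity in the term, and we ask for no differential seminorms.)

Such an $A$ is spectral invariant, since $a^{-1}=(a^*a)^{-1}a^*$. Its involution is continuous by the closed graph theorem. So every continuous seminorm is dominated by an *admissible norm*, by which we mean a continuous, submultiplicative, \*-invariant norm $p\ge\|\cdot\|$. The closed graph theorem also shows that $f\mapsto f(h)$ is continuous from $C^\infty(\mathbf R)$ to $A$. Hence for each $p$ and each $h=h^*\in A$, there is an integer $N$ with
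$$p(e^{ith})\le N(1+|t|)^N\qquad(t\in\mathbf R).\tag{2.2}$$

If $D$ is a C\*-algebra, $A\odot D$ denotes the algebraic tensor product. We write $p_\gamma$ for the projective tensor norm formed from $p$ and the norm of $D$, and $\|\cdot\|_\gamma$ for the one formed from the two C\*-norms. Recall that $B$ is *nuclear* if the minimal and maximal C\*-norms on $B\odot D$ agree for every $D$. It suffices to test unital $D$.

**Theorem 2.3.** *A C\*-algebra which has a smooth subalgebra is nuclear.*

We first need three lemmas. In all of them, $A$ is a smooth subalgebra of $B$. The first uses only the nuclearity of $A$, and the other two use only the functional calculus.

**Lemma 2.4.** *For $0<\theta<1$, there is an admissible norm $p$ such that*
$$\|Z\|_\gamma\le5\,\|Z\|_{\min}^{1-\theta}\,p_\gamma(Z)^\theta$$
*for every C\*-algebra $D$ and every $Z\in A\odot D$.*

**Proof:** By (N), there are $p$ and subspaces $V_m$ of dimension at most $m$ such that each $a\in A$ is within $m^{-1/\theta}p(a)$ of $V_m$ in the norm of $B$. Assume $\|Z\|_{\min}=1$. Let $R>p_\gamma(Z)\ge1$ and $m=\lceil R^\theta\rceil$.

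Write $Z=\sum a_i\otimes d_i$ with $\sum p(a_i)\|d_i\|\le R$, and replace each $a_i$ by a nearest point of $V_m$. This gives $Z'\in V_m\odot D$ with $\|Z-Z'\|_\gamma\le1$, so $\|Z'\|_{\min}\le2$. Let $(u_j)$ be an Auerbach basis of $V_m$, and extend its coordinate functionals to functionals $\phi_j$ of norm one on $B$. Then $Z'=\sum u_j\otimes(\phi_j\otimes\mathrm{id})(Z')$. The slice maps are contractive for the minimal norm, so $\|Z'\|_\gamma\le2m$. Thus $\|Z\|_\gamma\le2m+1\le5R^\theta$. **Q.E.D.**

The point of the next two lemmas is that the exponent $N$ does not depend on the number $M$ of factors.

**Lemma 2.5.** *Let $e_1,e_2,\dots\in A$ be self-adjoint, with $e_ie_j=0$ for $i\ne j$. Let $A^{(n)}$ be the linear span of the sets $e_iAe_j$ with $i,j>n$. For each admissible norm $p$, there are integers $n,N$ and an admissible norm $q\ge p$ such that, for every $M\ge1$ and some constant $C_M$,*
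$$p(x^M)\le C_M(1+q(x))^N\qquad(x\in A^{(n)},\ \|x\|\le1).$$

**Proof:** Let $Y$ be the closure in $A$ of the self-adjoint part of $A^{(0)}$. This is a real Fréchet space. The set $Y_N$ of $h\in Y$ satisfying (2.2) is closed, because the exponential map of an $m$-convex Fréchet algebra is continuous. By Baire's theorem, some $Y_N$ has interior. So there are a self-adjoint $h_0\in A^{(0)}$ and an admissible $q\ge p$ such that $h_0+h\in Y_N$ whenever $h\in Y$ and $q(h)\le1$.

Choose $n$ so that $h_0$ lies in the span of the $e_iAe_j$ with $i,j\le n$. If $h=h^*\in A^{(n)}$, then $hh_0=h_0h=0$, and so
$$e^{ith}=e^{it(h_0+h)}-e^{ith_0}+1.$$
This bounds $p(e^{ith})$ when $q(h)\le1$. By rescaling, there is a constant $C$ such that
$$p(e^{ith})\le C(1+|t|\,q(h))^N\qquad(h=h^*\in A^{(n)},\ t\in\mathbf R).$$

Take $f\in C_c^\infty(\mathbf R)$ with $f(s)=s^M$ on $[-2,2]$. If also $\|h\|\le2$, then (1.8) gives $p(h^M)\le C_M'(1+q(h))^N$. The lemma follows from the identity
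$$x^M=\frac1{2\pi}\int_0^{2\pi}e^{-iM\varphi}\,(e^{i\varphi}x+e^{-i\varphi}x^*)^M\,d\varphi.$$
**Q.E.D.**

**Lemma 2.6.** *Let $\pi$ be a factor representation of $B$ with $\pi(B)$ infinite dimensional, and let $p$ be an admissible norm. There are an admissible norm $q\ge p$ and an integer $N$ with the following property. For every $M\ge2$, there are a constant $C$ and an element $z\in A$, with $\|z\|\le1$ and $\pi(z)\ne0$, such that*
$$p(zy_1zy_2\cdots zy_M)\le CQ^N\tag{2.7}$$
*whenever $Q\ge1$, $y_i\in A$, $\|y_i\|\le1$ and $q(y_i)\le Q$. If $B$ is simple, we can take $z=1$.*

**Proof:** We first find $h=h^*\in A$ such that $\pi(h)$ has infinite spectrum. Let $G_k$ be the open set of self-adjoint $h\in A$ for which $1,\pi(h),\dots,\pi(h)^k$ are linearly independent. An infinite dimensional C\*-algebra has a self-adjoint element with infinite spectrum, so $G_k$ is nonempty by density. On a real line through a point of $G_k$, independence can fail only at the zeros of a nonzero polynomial. So $G_k$ is dense in the self-adjoint part of $A$, and Baire's theorem gives $h\in\bigcap G_k$.

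Choose infinitely many disjoint open intervals which meet the spectrum of $\pi(h)$. Using real bump functions $f_j$ supported in them, we obtain pairwise orthogonal elements $e_j=f_j(h)\in A$ with $\pi(e_j)\ne0$. Let $n$, $N_0$ and $q$ be given by Lemma 2.5, and put $N=N_0+1$.

Fix $M$, and write $v_i=e_{n+i}$. Since $\pi(A)$ is weakly dense in a factor, $S\pi(A)T\ne0$ for any nonzero $S,T$ in that factor. So we can successively choose $b_i\in A$ such that
$$z=v_1^2\,b_1\,v_2^2\,b_2\cdots b_{M-1}\,v_M^2$$
satisfies $\pi(z)\ne0$. We scale $b_1$ so that $\|z\|\le1$. For each $i$, we can write $z=\alpha_iv_i^2\beta_i$ with $\alpha_i,\beta_i\in A$.

Given $y_1,\dots,y_M$, put
$$x_i=v_i\beta_iy_i\alpha_{i+1}v_{i+1},\qquad x=x_1+\dots+x_{M-1}\in A^{(n)}.$$
We have $x_ix_j=0$ unless $j=i+1$. Hence $x^{M-1}=x_1\cdots x_{M-1}$, and
$$zy_1zy_2\cdots zy_M=\alpha_1v_1\,x^{M-1}\,v_M\beta_My_M.$$
Also $\|x\|\le C'$ and $q(x)\le C'Q$, with $C'$ independent of the $y_i$ and of $Q$. Apply Lemma 2.5 to $x/C'$ and use $p(y_M)\le Q$. This proves (2.7).

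Suppose $B$ is simple. The ideal of $A$ generated by $z$ is dense in $B$, so by spectral invariance it contains $1$. Write $1=\sum c_jzc_j'$, a finite sum with $c_j,c_j'\in A$. Insert this sum in front of each factor of $y_1\cdots y_M$. Each resulting term is some $c_j$ times a product as in (2.7), in which the $y_i$ have been multiplied by fixed elements of $A$. So $p(y_1\cdots y_M)\le C''Q^N$. **Q.E.D.**

**Proof of Theorem 2.3:** Let $\sigma$ be an irreducible \*-representation of $B\otimes_{\max}D$ on a Hilbert space $H$. By density, it suffices to show that $\|\sigma(X)\|\le1$ whenever $X\in A\odot D$ and $\|X\|_{\min}\le1$.

The restriction $\pi$ of $\sigma$ to $B$ is a factor representation. If $\pi(B)$ is finite dimensional, then $\sigma$ factors through $\pi(B)\odot D$, which has only one C\*-norm, and we are done. So assume that $\pi(B)$ is infinite dimensional.

Replacing $X$ by $X^*X$, we may assume that $T=\sigma(X)$ is positive. Suppose that $1<\lambda<\|T\|$, and let $P\ne0$ be the spectral projection of $T$ for $[\lambda,\infty)$. Write
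$$X=\sum_{i=1}^ra_i\otimes d_i,\qquad\|a_i\|\le1,\qquad\Lambda=\sum\|d_i\|.$$
We make our choices in the following order.

(i) Choose $\theta\in(0,1)$ with $\Lambda^\theta<\lambda$, and take $p$ from Lemma 2.4.

(ii) Take $q$ and $N$ from Lemma 2.6, and let $\rho\ge1$ be an upper bound for the $q(a_i)$.

(iii) Choose $M\ge2$ with $(\Lambda^M\rho^N)^\theta<\lambda^M$, and take $z$ from Lemma 2.6.

The closed span of $\pi(Az^*)H$ is nonzero and invariant under $\sigma$, so it equals $H$. Hence there is $b\in A$ with $\|b\|\le1$ and $\eta=\|P\pi(bz^*)\|>0$. Put
$$w=zb^*\otimes1,\qquad Z_l=(wX^lw^*)^M\quad(l\ge1).$$
Then $\|Z_l\|_{\min}\le1$. Since $T^l\ge\lambda^lP$, we have
$$\|Z_l\|_\gamma\ge\|\sigma(Z_l)\|=\|\sigma(w)T^l\sigma(w)^*\|^M\ge\eta^{2M}\lambda^{Ml}.\tag{2.8}$$

For a word $I$ of length $l$ in $\{1,\dots,r\}$, let $a_I$ and $d_I$ be the corresponding products. Then $wX^lw^*=\sum_Izy_I\otimes d_I$, where $y_I=b^*a_Ibz^*$. We have
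$$\|y_I\|\le1,\qquad q(y_I)=O(\rho^l),\qquad\sum_I\|d_I\|\le\Lambda^l.$$
So (2.7) gives $p_\gamma(Z_l)=O(\Lambda^{Ml}\rho^{Nl})$ as $l\to\infty$. By Lemma 2.4,
$$\|Z_l\|_\gamma=O\big((\Lambda^M\rho^N)^{\theta l}\big).$$
In view of (iii), this contradicts (2.8). **Q.E.D.**

The same lemmas extend [19, Theorem 2.1] from matrices to arbitrary coefficients. Let $A\hat\otimes D$ be the completed projective tensor product. For an element $X$ of it, put
$$r_p(X)=\lim p_\gamma(X^n)^{1/n},\qquad r(X)=\lim\|X^n\|_\gamma^{1/n}.$$

**Theorem 2.9.** *Let $A$ be a smooth subalgebra of a simple C\*-algebra $B$, and let $D$ be any C\*-algebra. Then $r_p(X)=r(X)\le\|X\|_{\min}$ for all $X\in A\hat\otimes D$ and all admissible $p$. Consequently, an element of $A\hat\otimes D$ is invertible whenever its image in $B\otimes_{\min}D$ is invertible.*

**Proof:** Given $p$, take $q$ and $N$ so that (2.7) holds with $z=1$ for every $M$. (This is trivial if $B$ is finite dimensional.) Let $\Lambda>\|X\|_\gamma$. Split $X$ into an element of $A\odot D$ and a remainder with small $q_\gamma$-norm. This gives a $q_\gamma$-convergent expansion
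$$X=\sum a_i\otimes d_i,\qquad\|a_i\|\le1,\qquad q(a_i)\le\rho,\qquad\sum\|d_i\|\le\Lambda,$$
for some $\rho\ge1$.

Cut each word of length $Ml$ into $M$ words of length $l$. By (2.7), $p_\gamma(X^{Ml})=O(\Lambda^{Ml}\rho^{Nl})$, so $r_p(X)\le\Lambda\rho^{N/M}$. Since $M$ and $\Lambda$ are arbitrary, $r_p(X)\le\|X\|_\gamma$. Applying this to the powers of $X$ gives $r_p(X)\le r(X)$, and the reverse inequality is clear.

Lemma 2.4 extends to $A\hat\otimes D$ by continuity. With $\theta=1/2$, it gives $r(X)\le\|X\|_{\min}^{1/2}\,r(X)^{1/2}$. So $r(X)\le\|X\|_{\min}$. The last statement follows as in Step 4 of Theorem 1.2. **Q.E.D.**

**Corollary 2.10.** *If $B$ has a smooth subalgebra, then every nonzero quotient of $B$ has a tracial state.*

**Proof:** The image of a smooth subalgebra in a quotient of $B$, with the quotient topology, is a smooth subalgebra. So we may assume that $B$ is simple.

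A unital C\*-algebra with no tracial state has elements $a_1,\dots,a_k$ with $\sum a_i^*a_i=1$ and $\|\sum a_ia_i^*\|<1$ [10, Lemma 2.1]. After scaling and approximating, we get $a_i\in A$ and $\lambda>1$ with
$$\sum a_i^*a_i\ge\lambda,\qquad\sum a_ia_i^*\le1.$$
Let $s_1,\dots,s_k$ be isometries with orthogonal ranges on a Hilbert space $K$, and let $D$ be the C\*-algebra they generate. Put $X=\sum a_i\otimes s_i^*$. Then $XX^*=\sum a_ia_i^*\otimes1$, so $\|X\|_{\min}\le1$.

Represent $B$ on a Hilbert space $H$, and fix unit vectors $\xi\in H$ and $\zeta\in K$. The linear map $a\otimes d\mapsto a\xi\otimes\overline{d^*\zeta}$ into $H\otimes\overline K$ is contractive for $\|\cdot\|_\gamma$. The vectors $s_I\zeta$, for words $I$ of length $n$, are orthonormal. Hence
$$\|X^n\|_\gamma^2\ge\sum_I\|a_I\xi\|^2\ge\lambda^n.\tag{2.11}$$
So $r(X)>1$, contrary to Theorem 2.9. **Q.E.D.**

**Remark 2.12.** The closest earlier result is due to Kirchberg and Vaillant [13]. They proved that a C\*-algebra with a dense filtration of subexponential growth is nuclear. Comparing tensor norms of high powers by means of finite dimensional subspaces is an idea from that setting. Traces were obtained from subexponential growth by Voiculescu [23], and from finitely summable unbounded Fredholm modules by Connes [7].

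Here no growth condition is given. By Theorem 1.2, nuclearity and locality do not imply one, and Lemma 2.6 supplies the substitute. The use of an orthogonal sequence in Lemma 2.5 is in the spirit of the boundedness theorem of Bade and Curtis [1].

## §3 Examples

For the converses we use the following variant of the standard approximation algebras (compare [9] and [3]).

**Lemma 3.1.** *Let $B_0$ be a countably generated dense \*-subalgebra of a C\*-algebra $B$. Suppose there is $d$ such that $\dim V^n=O(n^d)$ for each finite dimensional subspace $V\subseteq B_0$. Then $B$ has a smooth subalgebra containing $B_0$.*

**Proof:** Let $g_1,g_2,\dots$ be self-adjoint generators of $B_0$, and let $V_j$ be the span of $1,g_1,\dots,g_j$. Choose positive integers $w_1<w_2<\cdots$ such that $\dim V_j^n\le n^{d+1}$ for $n\ge w_j$. Give $g_j$ the weight $w_j$, and let $W_n$ be the span of the words of total weight at most $n$. Then $W_n^*=W_n$, $W_nW_m\subseteq W_{n+m}$ and $\dim W_n\le n^{d+1}$.

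Let $E_n(a)$ be the distance from $a$ to $W_n$, and put
$$p_k(a)=\|a\|+\sup_{n\ge1}n^kE_n(a).$$
Let $A$ be the Fréchet space on which all $p_k$ are finite. It is \*-invariant and contains $B_0$. If $a_n$ is a nearest point of $W_n$ to $a$, then $p_k(a-a_n)\le2n^{-1}p_{k+1}(a)$. So $A$ is nuclear by (N).

From $ab-a_nb_n=(a-a_n)b+a_n(b-b_n)$, we get $E_{2n}(ab)\le E_n(a)\|b\|+2\|a\|E_n(b)$. Hence
$$p_k(ab)\le C_k\big(p_k(a)\|b\|+\|a\|p_k(b)\big).$$
So $A$ is an $m$-convex algebra, and $p_k(e^{2ith})\le2C_k\,p_k(e^{ith})$ for $h=h^*\in A$. Thus $p_k(e^{ith})$ grows polynomially in $t$, and (1.8) gives the $C^\infty$ functional calculus. **Q.E.D.**

**Example 3.2.** *A von Neumann algebra with separable predual is injective iff some weakly dense C\*-subalgebra has a smooth subalgebra.*

The weak closure of a nuclear C\*-algebra is injective [2, IV.3], so one direction follows from Theorem 2.3. Conversely, an injective von Neumann algebra with separable predual is generated by an increasing sequence of finite dimensional \*-subalgebras ([6], [2, IV.2]). Lemma 3.1 applies to their union, with $d=0$.

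**Example 3.3.** *For a compact Hausdorff space $X$, the algebra $C(X)$ has a smooth subalgebra iff $X$ is metrizable and finite dimensional.*

Such a space embeds in some $\mathbf R^d$, and Lemma 3.1 applies to the polynomials.

Conversely, let $A$ be a smooth subalgebra. Nuclear Fréchet spaces are separable, so $X$ is metrizable. By (N), choose $p$ and $V_m$ so that each $a\in A$ is within $p(a)/m$ of $V_m$ in the sup norm. Apply Baire's theorem to (2.2) on the whole self-adjoint part of $A$, and use $e^{ith}=e^{it(h_0+h)}e^{-ith_0}$. This gives $q$, $N$ and $C$ with
$$p(e^{ih})\le C(1+q(h))^N\qquad(h=h^*\in A).$$

Suppose that $h\colon X\to\mathbf R^n$ has coordinates in $A$ and that its image has interior. After scaling, the image contains a cube of side $2\pi$. Lift the normalized Lebesgue measure of the cube to a probability measure $\mu$ on $X$. The $t^n$ functions $e^{i\xi\cdot h}$, for $\xi\in\{1,\dots,t\}^n$, are orthonormal in $L^2(\mu)$. They all lie within $1/2$ of some $V_m$ with $m=O(t^N)$. Bessel's inequality gives $m\ge\frac34t^n$, so $n\le N$.

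By density, every continuous map $X\to\mathbf R^{N+1}$ can therefore be approximated by maps which omit any given value. Hence $\dim X\le N$ [11, Theorem VI.2].

**Example 3.4.** Call a unital C\*-algebra *classifiable* if it is separable, simple, nuclear and $\mathcal Z$-stable, and satisfies the UCT. We show that *a classifiable C\*-algebra has a smooth subalgebra iff it is stably finite.*

Necessity follows from Corollary 2.10, since a tracial state on a simple algebra is faithful.

For the converse, we use the classification theorem ([8], [22], [5]) and the models of [8, §13]. They show that a stably finite classifiable algebra is an inductive limit, with unital connecting maps, of algebras
$$C=\{(f,a)\in C([0,1],E)\oplus F\ :\ f(0)=\beta_0(a),\ f(1)=\beta_1(a)\}.$$
Here $E$ is finite dimensional, $F=PC(X,M_k)P$ for a projection $P$ over a finite polyhedron $X$ of dimension at most $3$, and $\beta_0,\beta_1\colon F\to E$ are unital \*-homomorphisms. We will perturb the connecting maps so that they preserve semialgebraic functions. The facts we use about semialgebraic sets are in [4, Chapters 2 and 9].

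We may take $P$ semialgebraic, by replacing it with a spectral projection of a piecewise linear approximation. Let $C^{\rm alg}$ be the \*-algebra of semialgebraic elements of $C$. It contains a finite generating tuple $g$ for $C$, which we take to include $1$. Indeed, the ideal $C_0((0,1),E)$ has polynomial generators, and semialgebraic generators of $F$ lift by linear interpolation.

The matrix entries of finitely many elements of $C^{\rm alg}$ define a semialgebraic map on $[0,1]\sqcup X$. The Zariski closure of its image has dimension at most $3$. So $C^{\rm alg}$ satisfies the growth condition of Lemma 3.1 with $d=3$.

Each finite dimensional representation of $C$ is a direct sum of summands of point evaluations, and possibly a zero representation. Let $E'$ be a finite dimensional C\*-algebra. By the Tarski–Seidenberg theorem, $\tau\mapsto\tau(g)$ identifies the \*-homomorphisms $\tau\colon C\to E'$ with a compact semialgebraic set $R(E')$. For the same reason, $\tau(g)\mapsto\tau(c)$ is semialgebraic for each $c\in C^{\rm alg}$.

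Let $\phi\colon C\to C'$ be a connecting map, and mark the data of $C'$ with primes. The $F'$-component of $\phi$ is a continuous map $X'\to R(M_{k'})$. By triangulation and simplicial approximation, there is a semialgebraic map close to it. The new map sends $1$ to a projection $P''$ close to $P'$. Conjugate it by the unitary part of $P'P''+(1-P')(1-P'')$, which is semialgebraic and close to $1$. This gives a unital homomorphism $\psi_0\colon C\to F'$.

The other component of $\phi$ is a path in $R(E')$ whose endpoints are close to $\beta_0'\psi_0$ and $\beta_1'\psi_0$. Approximate it by a semialgebraic path with exactly these endpoints. We obtain a unital \*-homomorphism $\psi\colon C\to C'$ which maps $C^{\rm alg}$ into $C'^{\,\rm alg}$ and is as close to $\phi$ as we like on a given finite set.

If these perturbations are made successively and are small enough, approximate intertwining shows that the limit does not change [17, §2.3]. Now apply Lemma 3.1 to the \*-algebra generated by the images of the tuples $g$.

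We conclude with two examples which separate the conclusions of §1 and §2.

**Example 3.5.** Let $G$ be a countable nonamenable group. Then $C_r^*(G)$ and $C^*(G)$ are not nuclear [2, IV.3]. By Theorem 2.3, they have no smooth subalgebra, whether or not we ask it to contain $G$. By Corollary 1.7, each has a nuclear local subalgebra which contains $G$ and on which all Gevrey functions operate.

**Example 3.6.** The Cuntz algebra $O_2$ is nuclear, but it has no smooth subalgebra by Corollary 2.10. Let $A\subseteq O_2$ be given by Theorem 1.2 and contain the generators $s_1,s_2$. Then $A$ is a $Q$-algebra (its invertible elements form an open set), and every $M_n(A)$ is local by [19]. We show that $A\hat\otimes A$ is not even a $Q$-algebra.

Let $X=s_1\otimes s_1^*+s_2\otimes s_2^*$. Then $\|X\|_{\min}=1$, and (2.11) holds with $\lambda=2$. Lemma 2.4 did not use the functional calculus, so for each $\theta\in(0,1)$ it gives an admissible $p$ with $r_p(X)\ge2^{1/(2\theta)}$. Hence the spectrum of $X$ in $A\hat\otimes A$ is unbounded, which is impossible in a $Q$-algebra.

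**Question 3.7.** Example 3.3 shows that nuclearity and traces alone do not produce a smooth subalgebra, and we have no intrinsic characterization for general $B$. Must an infinite dimensional simple C\*-algebra with a smooth subalgebra be $\mathcal Z$-stable? If so, then under the UCT these algebras are exactly the stably finite classifiable ones.

## References

[1] W. G. Bade, P. C. Curtis, *Homomorphisms of commutative Banach algebras*, Amer. J. Math. **82** (1960), 589–608.

[2] B. Blackadar, Operator Algebras, Springer-Verlag, Berlin, 2006.

[3] B. Blackadar, J. Cuntz, *Differential Banach algebra norms and smooth subalgebras of C\*-algebras*, J. Operator Theory **26** (1991), 255–282.

[4] J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry, Springer-Verlag, Berlin, 1998.

[5] J. Castillejos, S. Evington, A. Tikuisis, S. White, W. Winter, *Nuclear dimension of simple C\*-algebras*, Invent. Math. **224** (2021), 245–290.

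[6] A. Connes, *Classification of injective factors*, Ann. of Math. **104** (1976), 73–115.

[7] A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems **9** (1989), 207–220.

[8] G. Gong, H. Lin, Z. Niu, *A classification of finite simple amenable $\mathcal Z$-stable C\*-algebras, I*, C. R. Math. Acad. Sci. Soc. R. Can. **42** (2020), 63–450.

[9] K. Gröchenig, A. Klotz, *Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices*, Constr. Approx. **32** (2010), 429–466.

[10] U. Haagerup, *Quasitraces on exact C\*-algebras are traces*, C. R. Math. Acad. Sci. Soc. R. Can. **36** (2014), 67–92.

[11] W. Hurewicz, H. Wallman, Dimension Theory, Princeton University Press, Princeton, 1941.

[12] P. Jolissaint, *K-theory of reduced C\*-algebras and rapidly decreasing functions on groups*, K-Theory **2** (1989), 723–735.

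[13] E. Kirchberg, G. Vaillant, *On C\*-algebras having linear, polynomial and subexponential growth*, Invent. Math. **108** (1992), 635–652.

[14] A. N. Kolmogorov, *Three approaches to the quantitative definition of information*, Problems Inform. Transmission **1** (1965), 1–7.

[15] T. Omland, *Discrete hermitian groups are FC-hypercentral*, arXiv:2610.40226.

[16] A. Pietsch, Nuclear Locally Convex Spaces, Springer-Verlag, Berlin, 1972.

[17] M. Rørdam, *Classification of nuclear, simple C\*-algebras*, Encyclopaedia Math. Sci. **126**, Springer-Verlag, Berlin, 2002, 1–145.

[18] E. Samei, M. Wiersma, *Quasi-Hermitian locally compact groups are amenable*, Adv. Math. **359** (2020), 106897.

[19] L. B. Schweitzer, *A short proof that $M_n(A)$ is local if $A$ is local and Fréchet*, Internat. J. Math. **3** (1992), 581–589.

[20] L. B. Schweitzer, *Spectral invariance of dense subalgebras of operator algebras*, Internat. J. Math. **4** (1993), 289–317.

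[21] L. B. Schweitzer, *$C^\infty$ functions on the Cantor set, and a smooth $m$-convex Fréchet subalgebra of $O_2$*, Pacific J. Math. **184** (1998), 349–365.

[22] A. Tikuisis, S. White, W. Winter, *Quasidiagonality of nuclear C\*-algebras*, Ann. of Math. **185** (2017), 229–284.

[23] D. Voiculescu, *On the existence of quasicentral approximate units relative to normed ideals. Part I*, J. Funct. Anal. **91** (1990), 1–36.
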